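# A short proof of the Marcus–Véron theorem on maximal solutions of $\partial_tu-\Delta u+u^q=0$, with a corrected Wiener series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcus and Véron's theorem states that the maximal solution of $\partial_tu-\Delta u+u^q=0$ whose initial trace vanishes outside a closed set is $\sigma$-moderate. We give a short proof, for all $q>1$, from one variational problem, one test function and Hardy's inequality. The same method gives a two-sided estimate by a series of Bessel capacities. We recover the lower bound stated by Marcus and Véron in full, and their upper bound for $q>3$. We show that their upper bound is false for $q\le3$, and we give the sharp replacement.

## 1. Introduction

Let $N\ge1$ and $q>1$, and put
$$p=\frac q{q-1},\qquad \alpha=\frac1{q-1}.$$
A *solution* is a nonnegative classical solution of
$$\partial_tu-\Delta u+u^q=0\quad\text{in }\mathbb R^N\times(0,\infty).$$

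Let $F\subset\mathbb R^N$ be closed. Let $\mathcal U_F$ be the set of solutions whose initial trace vanishes on $F^c$, meaning that $u(\cdot,t)\to0$ in $L^1_{\rm loc}(F^c)$ as $t\to0$. Let $\mathcal M_F$ be the set of finite positive measures $\mu\in W^{-2/q,q}(\mathbb R^N)$ with $\mu(F^c)=0$, and let $u_\mu$ be the solution with initial data $\mu$. The maximal solution and the maximal $\sigma$-moderate solution are
$$\overline u_F=\sup_{u\in\mathcal U_F}u,\qquad \underline u_F=\sup_{\mu\in\mathcal M_F}u_\mu .$$
The constants implicit in $\lesssim$ and $\approx$ depend only on $N$ and $q$. Constants written $C_q$ depend only on $q$.

### Previous results

The main theorem of Marcus and Véron [MV3], announced in [MV2], is
$$\overline u_F=\underline u_F\qquad\text{for every }q>1\text{ and every closed }F. \tag{1}$$
The case $q<q_c=1+2/N$ goes back to [MV1]. For $q\ge q_c$, they deduce (1) from their second theorem, which asserts that
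$$W_F\lesssim\underline u_F\le\overline u_F\lesssim W_F. \tag{2}$$
Here
$$W_F(x,t)=t^{-\alpha}\sum_{n\ge0}(n+1)^{N/2-\alpha}e^{-n/4}\,C_{2/q,p}\Big(\frac{F_n}{\sqrt{(n+1)t}}\Big),$$
where $F_n=\{y\in F: nt\le|x-y|^2\le(n+1)t\}$ and $C_{2/q,p}$ is the Bessel capacity.

Their argument uses lateral boundary estimates, exterior heat kernels, interpolation, quasi-additivity of capacity, a slicing of space-time and an appendix of sharp integral inequalities. I know of no other proof of (1) for general $q$. The classification of solutions by Gkikas and Véron [GV] builds on it.

For $q=2$, Delmas and Dhersin [DD] had earlier compared hitting probabilities of the Brownian snake, and hence maximal solutions, with a capacity weighted by the heat kernel. Their result covers general space-time sets. Their upper bound rests on weighted $L^2$ estimates for second derivatives, and their lower bound is probabilistic.

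### Results

Write $h_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and $P_t\mu=h_t*\mu$. Let $M(F)$ be the set of finite nonnegative measures with compact support in $F$. Define the supremum of the first Picard iterates,
$$\Gamma_F(x,t)=\sup_{\mu\in M(F)}\Big\{P_t\mu(x)-\int_0^tP_{t-s}\big[(P_s\mu)^q\big](x)\,ds\Big\}.$$

**Theorem A.** *For every $q>1$ and every closed $F$,*
$$\Gamma_F\le\underline u_F=\overline u_F\le C_q\,\Gamma_F .$$

This contains (1), and the constant does not depend on the dimension. The proof is in Section 3. It does not decompose $F$ or distinguish between ranges of $q$.

A computation with Gaussians then turns $\Gamma_F$ into a Wiener series.

**Theorem B.** *For every $q>1$ and every closed $F$, we have $\overline u_F\approx V_F$, where*
$$V_F(x,t)=t^{-\alpha}\sum_{n\ge0}(n+1)^{\alpha-N/2}e^{-n/4}\,C_{2/q,p}\Big(\sqrt{\tfrac{n+1}t}\,F_n\Big).$$

The last theorem determines when (2) holds. Put
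$$\Lambda_n=\begin{cases}1,&q>3,\\ \sqrt{\log(n+2)},&q=3,\\ (n+1)^{(3-q)/(q-1)},&q<3,\end{cases}$$
and let $W_F^*$ be the series $W_F$ with its $n$-th term multiplied by $\Lambda_n$.

**Theorem C.** *For every $q>1$ and every closed $F$,*
$$W_F\lesssim\underline u_F=\overline u_F\lesssim W_F^*.$$
*For $F=\{n\le|z|^2\le n+1\}$ we have $\overline u_F(0,1)\approx\Lambda_nW_F(0,1)$. Thus the lower bound in (2) always holds, and the upper bound in (2) holds if and only if $q>3$.*

Section 5 ends with a direct counterexample to (2) for $N=q=2$, which can be read on its own.

### Sources of the ideas

For $q=2$, $\Gamma_F$ is the capacity of [DD] up to normalization, and the use of a test function weighted by the heat kernel also appears there. Taking the $2p$-th power of a cut-off is a standard device in the subject; see [BP, MV3]. The convexity argument in §3.4 is due to Marcus and Véron.

The new step is to build the test function directly from the extremal measure. Its source term is then a power of a positive caloric function. As a result, the gradient bound we need, which is of Maz'ya–Hedberg type (compare [AH, Ch. 3]), follows from the inequalities of Hölder and Hardy.

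## 2. Standard facts

We use the comparison principle, interior parabolic estimates, and the following classical facts.

**(a) Barriers.** For a suitable $C=C(N,q)$, the Keller–Osserman function
$$b_R(x)=CR^{2\alpha}(R^2-|x|^2)^{-2\alpha}$$
is a supersolution in the ball $B_R$. It blows up on $\partial B_R$, and $\min b_R=b_R(0)\to0$ as $R\to\infty$. Sums of nonnegative supersolutions are supersolutions. Every solution satisfies $u\le(\alpha/t)^\alpha$.

If $u\in\mathcal U_F$, then $u(\cdot,t)\to0$ locally uniformly in $F^c$. Indeed, the extension of $u$ by zero to $t\le0$ is subcaloric in $F^c\times\mathbb R$, so the local $L^1$–$L^\infty$ estimate applies.

**(b) The heat characterization of $W^{-2/q,q}$.** For a finite positive measure $\mu$, put
$$I_\tau(\mu)=\int_0^\tau\|P_s\mu\|_q^q\,ds .$$
The integrand is nonincreasing, so $I_{\lambda\tau}\le\lambda I_\tau$ for $\lambda\ge1$. We have $\|\mu\|_{W^{-2/q,q}}^q\approx I_1(\mu)$ [T, §2.6.4]. The dual definition of capacity [AH, §§2.2, 4.4] therefore reads
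$$C_{2/q,p}(K)\approx\sup_{0\ne\mu\in M(K)}\frac{\mu(K)^p}{I_1(\mu)^\alpha}\qquad(K\text{ compact}). \tag{3}$$
Formula (3) is not needed for Theorem A.

**(c) Measure data** [BP]. For $\mu\in\mathcal M_F$, the solution $u_\mu$ exists, is unique, increases with $\mu$ and satisfies Duhamel's formula. Hence
$$P_t\mu-\int_0^tP_{t-s}\big[(P_s\mu)^q\big]ds\ \le\ u_\mu(\cdot,t)\ \le\ P_t\mu . \tag{4}$$
In particular $u_\mu\in\mathcal U_F$, so $\underline u_F\le\overline u_F$. For data $0\le g\in C_c(\mathbb R^N)$, the solution $u_g$ is bounded and continuous up to $t=0$.

**(d) Scaling.** Each of $X=\overline u,\underline u,\Gamma,V,W,W^*$ satisfies
$$X_F(x,t)=t^{-\alpha}X_{(F-x)/\sqrt t}(0,1).$$
So it suffices to prove the estimates at $(x,t)=(0,1)$.

## 3. Proof of Theorem A

A subscript $s$ or $r$ denotes a time slice, never a derivative. For $0\le s<1$ put $\rho_s=h_{1-s}$, so that $P_{r-s}\rho_r=\rho_s$ for $s<r$. Define
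$$m(\mu)=\int\rho_0\,d\mu,\qquad E_s(\mu)=\int(P_s\mu)^q\rho_s\,dy,\qquad E(\mu)=\int_0^1E_s(\mu)\,ds .$$
Then
$$\Gamma(F):=\Gamma_F(0,1)=\sup_{\mu\in M(F)}\big(m(\mu)-E(\mu)\big).$$
Jensen's inequality gives
$$m(\mu)^q\le E_r(\mu)\le E_s(\mu)\qquad(0<s<r<1). \tag{5}$$

### 3.1. The extremal measure

Let $K^\varepsilon$ denote the closed $\varepsilon$-neighbourhood of $K$.

**Lemma 1.** *Let $K$ be compact. Then $\Gamma(K^\varepsilon)\to\Gamma(K)$ as $\varepsilon\to0$, and $\Gamma(K)$ is attained by some $\mu\in M(K)$. With $f_r=q(P_r\mu)^{q-1}$, we have*
$$\Gamma(K)=(q-1)E(\mu),\qquad \int_0^1P_r(\rho_rf_r)\,dr\ge\rho_0\quad\text{Lebesgue-a.e. on }K. \tag{6}$$

*Proof.* By (5), $m\ge E$ implies $m\le1$. Choose $\mu_j\in M(K^{1/j})$ with
$$m(\mu_j)-E(\mu_j)\ge\big(\Gamma(K^{1/j})-1/j\big)_+ .$$
The masses of the $\mu_j$ are bounded, so a subsequence converges weakly to some $\mu\in M(K)$. Along it, $m(\mu_j)\to m(\mu)$ and $P_s\mu_j\to P_s\mu$ pointwise. By Fatou's lemma,
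$$\Gamma(K)\ge m(\mu)-E(\mu)\ge\lim_{\varepsilon\to0}\Gamma(K^\varepsilon)\ge\Gamma(K).$$
This proves the first two claims.

The function $\lambda\mapsto\lambda m(\mu)-\lambda^qE(\mu)$ is maximal at $\lambda=1$. So $m(\mu)=qE(\mu)$, which gives the identity in (6).

Finally, let $B\subset K$ be Borel. Differentiate $m-E$ along $\mu+\lambda\mathbf 1_B\,dy$ at $\lambda=0^+$, using dominated convergence. This gives
$$\int_B\rho_0\le\int_0^1\!\!\int\rho_rf_r\,P_r\mathbf 1_B\,dy\,dr=\int_B\int_0^1P_r(\rho_rf_r)\,dr\,dy .$$
Since $B$ is arbitrary, the inequality in (6) follows. ∎

### 3.2. The key estimate

**Proposition 2.** *If $K$ is compact and $0\le g\in C_c(\mathbb R^N)$ is supported in $K$, then $u_g(0,1)\le C_q\Gamma(K)$.*

*Proof.* We may assume $|K|>0$. Take $\mu$ and $f$ from Lemma 1. By (6), $\mu\ne0$, so $v_r=P_r\mu$ is positive.

Fix $\delta>0$. Since $\mu$ has compact support, on $\mathbb R^N\times[\delta,1]$ the function $v$ has Gaussian decay, and each derivative of $v$ is bounded by $v$ times a polynomial in $|y|$. Thus $f$ and all its derivatives are bounded there. This justifies the differentiations and integrations by parts below.

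**Step 1: the potential.** For $0\le s<r<1$ define the Brownian bridge operator
$$T_{s,r}w(y)=\frac{P_{r-s}(\rho_rw)(y)}{\rho_s(y)}=\big(P_{a(r-s)}w\big)(ay),\qquad a=\frac{1-r}{1-s}\in(0,1).$$
The second expression comes from completing the square. It shows that
$$|\nabla T_{s,r}w|\le T_{s,r}|\nabla w|.$$
Write $\|\cdot\|_{p,s}$ for the norm of $L^p(\rho_s\,dy)$. Since $T_{s,r}1=1$, Jensen's inequality and the first expression give
$$\|T_{s,r}w\|_{p,s}\le\|w\|_{p,r}.$$

Put
$$k=\frac{|\nabla f|^2}{f},\qquad \phi_s=\int_s^1T_{s,r}f_r\,dr,\qquad \psi_s=\int_s^1T_{s,r}k_r\,dr .$$
Duhamel's formula and the Cauchy–Schwarz inequality give, respectively,
$$(\partial_s+\Delta)(\rho\phi)=-\rho f,\qquad |\nabla\phi|^2\le\phi\,\psi . \tag{7}$$
As $s\to1$, $\phi_s\to0$ uniformly. By Fatou's lemma and (6), $\liminf_{s\to0}\phi_s\ge1$ a.e. on $K$.

**Step 2: an integral bound.** We claim that
$$\int_0^1\|f_s+\psi_s\|_{p,s}^p\,ds\le C_qE(\mu). \tag{8}$$
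Since $\|f_s\|_{p,s}^p=q^pE_s(\mu)$, only $\psi$ needs an argument.

Fix $(y,r)$. Let $Z$ be a standard Gaussian vector and put $X=v_{r/2}(y+\sqrt r\,Z)$. For a suitable unit vector $\xi$,
$$v_r(y)=\mathbb EX,\qquad |\nabla v_r(y)|=r^{-1/2}\,\mathbb E[(Z\cdot\xi)X].$$
Apply Jensen's inequality with the probability density $X/\mathbb EX$, and then Hölder's inequality:
$$v_r^q\,|\nabla\log v_r|^{2p}\le r^{-p}(\mathbb EX)^{q-1}\,\mathbb E\big[|Z\cdot\xi|^{2p}X\big]\le C_qr^{-p}\,\mathbb E[X^q].$$
Since $k=q(q-1)^2v^{q-1}|\nabla\log v|^2$, this says that $k_r^p\le C_qr^{-p}P_{r/2}(v_{r/2}^q)$. Integrating against $\rho_r$ gives
$$\|k_r\|_{p,r}\le C_q\,r^{-1}E_{r/2}(\mu)^{1/p}.$$
By Minkowski's inequality,
$$\|\psi_s\|_{p,s}\le C_q\int_s^1E_{r/2}(\mu)^{1/p}\,\frac{dr}r .$$
Now (8) follows from Hardy's inequality
$$\int_0^1\Big(\int_s^1w(r)\,\frac{dr}r\Big)^pds\le p^p\int_0^1w(r)^p\,dr\qquad(w\ge0).$$

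**Step 3: the test function.** Let $\zeta=(1-\phi)_+^{2p}$. We have $(\partial_s+\Delta)\rho=0$ and $2p-2=2p/q$. So (7) gives
$$\begin{aligned}(\partial_s+\Delta)(\rho\zeta)&=\rho\Big[2p(1-\phi)_+^{2p-1}f+2p(2p-1)(1-\phi)_+^{2p-2}|\nabla\phi|^2\Big]\\&\le4p^2\rho\,\zeta^{1/q}(f+\psi).\end{aligned}$$
Write $u=u_g$. Using the equation and the inequality $AB-A^q\le B^p$ for $A,B\ge0$, we get
$$\frac d{ds}\int u\rho\zeta\,dy\le\int\Big[4p^2u\zeta^{1/q}(f+\psi)-u^q\zeta\Big]\rho\,dy\le C_q\|f_s+\psi_s\|_{p,s}^p .$$

As $s\to1$, $\int u\rho\zeta\,dy\to u(0,1)$. As $s\to0$, we have $\zeta\to0$ a.e. on $K$ and $u\to0$ off $K$, so $\int u\rho\zeta\,dy\to0$ by dominated convergence. By (8) and (6),
$$u(0,1)\le C_qE(\mu)\le C_q\Gamma(K).\qquad∎$$

### 3.3. The two-sided bound

We show that
$$\Gamma_F\le\underline u_F\le\overline u_F\le C_q\Gamma_F. \tag{9}$$

*Lower bound.* Let $\mu\in M(F)$ be supported in $B_R$, with $E(\mu)<\infty$. The weight $\rho$ is bounded below on $B_{R+1}\times(0,\frac12)$. Outside $B_{R+1}$, $P_s\mu$ has a Gaussian bound that is uniform in $s\le1$. Hence $I_1(\mu)\le2I_{1/2}(\mu)<\infty$, so $\mu\in\mathcal M_F$. By (4), $\underline u_F(0,1)\ge m(\mu)-E(\mu)$.

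*Upper bound.* Let $u\in\mathcal U_F$, fix $R,\varepsilon>0$, and put $K=F\cap\overline B_R$. For $\tau>0$, let $g=(u(\cdot,\tau)-b_R)_+$ in $B_R$ and $g=0$ elsewhere. Then $g$ is continuous, and by (a) it is supported in $K^\varepsilon$ once $\tau$ is small.

Comparison in $B_R$ gives $u(x,\tau+t)\le u_g(x,t)+b_R(x)$. By Proposition 2,
$$u(0,1+\tau)\le C_q\Gamma(K^\varepsilon)+b_R(0).$$
Let $\tau\to0$ and then $\varepsilon\to0$. By Lemma 1, $u(0,1)\le C_q\Gamma(F)+b_R(0)$. Letting $R\to\infty$ proves (9).

### 3.4. Equality

By (a) and interior estimates, the family $\{u_\mu:\mu\in\mathcal M_F\}$ is locally bounded and locally equicontinuous. So its supremum is that of a countable subfamily $\{u_{\nu_i}\}$. With $\mu_j=\nu_1+\dots+\nu_j$, we get $u_{\mu_j}\uparrow\underline u_F$ locally uniformly. Thus $\underline u_F$ is a solution, and it is $\sigma$-moderate.

Let $u\in\mathcal U_F$ and let $\delta=1/C_q$, with $C_q$ from (9). Then $\delta u\le\underline u_F$, so
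$$w:=(1+\delta)\underline u_F-\delta u\ \ge\ \delta\,\underline u_F .$$
By convexity, $(1+\delta)\underline u_F^q\le w^q+\delta u^q$. Hence $w$ is a supersolution.

Let $\mu\in\mathcal M_F$. Since $w\ge\delta u_{\mu/\delta}$, (4) gives
$$\big\|(u_\mu-w)_+(\cdot,\tau)\big\|_1\le\big\|P_\tau\mu-\delta u_{\mu/\delta}(\cdot,\tau)\big\|_1\le\delta^{1-q}I_\tau(\mu).$$
The function $(u_\mu-w)_+$ is subcaloric, and bounded for $t\ge\tau$. Therefore
$$(u_\mu-w)_+(x,t)\le\big(4\pi(t-\tau)\big)^{-N/2}\delta^{1-q}I_\tau(\mu)\longrightarrow0\qquad(\tau\to0).$$
So $u_\mu\le w$ for every $\mu\in\mathcal M_F$. Thus $\underline u_F\le w$, which means $u\le\underline u_F$. Hence $\overline u_F=\underline u_F$, and Theorem A is proved. ∎

## 4. Proof of Theorem B

Put $A_n=\{n\le|z|^2\le n+1\}$, $F_n=F\cap A_n$ and $\tau_n=1/(n+1)$. For compact $K$ define
$$\operatorname{cap}_\tau(K)=\sup_{0\ne\mu\in M(K)}\frac{\mu(K)^p}{I_\tau(\mu)^\alpha},\qquad\operatorname{cap}_\tau(\emptyset)=0 .$$
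A change of variables gives $\operatorname{cap}_\tau(K)=\tau^{N/2-\alpha}\operatorname{cap}_1(K/\sqrt\tau)$. So, by (3),
$$V_F(0,1)\approx\sum_ne^{-n/4}\operatorname{cap}_{\tau_n}(F_n),\qquad W_F(0,1)\approx\sum_ne^{-n/4}\operatorname{cap}_{1/\tau_n}(F_n), \tag{10}$$
and these comparisons hold term by term. Optimizing over multiples of $\mu$ gives, for $a,b>0$,
$$\sup_{\mu\in M(K)}\big(a\mu(K)-bI_\tau(\mu)\big)=(q-1)q^{-p}a^pb^{-\alpha}\operatorname{cap}_\tau(K). \tag{11}$$

We use two elementary inequalities:
$$\frac{|X+Y|^2}{a+b}\le\frac{|X|^2}a+\frac{|Y|^2}b\qquad(a,b>0), \tag{12}$$
$$\big||y|^2-n\big|\le2+ns+\frac{2|y-z|^2}s\qquad(z\in A_n,\ 0<s\le1). \tag{13}$$
The second follows from $\big||y|^2-|z|^2\big|\le2|z||y-z|+|y-z|^2\le s|z|^2+2|y-z|^2/s$.

**Lemma 3.** *If $\mu=\sum_n\mu_n$ is a finite sum with $\mu_n\in M(A_n)$, then*
$$E(\mu)\approx\sum_ne^{-n/4}I_{\tau_n}(\mu_n).$$

*Proof. Lower bound.* Let $z\in A_n$ and $s\le\tau_n/4$. By (12),
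$$\frac{|y|^2}{1-s}\le\frac{|y-z|^2}s+\frac{|z|^2}{1-2s}\le\frac{|y-z|^2}s+n+2 .$$
Hence $\rho_s(y)^{1/q}h_s(y-z)\gtrsim e^{-n/(4q)}h_{s/2}(y-z)$. Integrate against $\mu_n$, take the $q$-th power, and integrate in $y$ and in $s\le\tau_n/4$. This gives
$$E(\mu_n)\gtrsim e^{-n/4}I_{\tau_n/8}(\mu_n)\gtrsim e^{-n/4}I_{\tau_n}(\mu_n).$$
The lower bound follows, since $E(\mu)\ge\sum_nE(\mu_n)$.

*Upper bound.* Let $\theta=(1+1/q)/2\in(1/q,1)$, $z\in A_n$ and $s\le\frac12$. By (12),
$$\frac{|y|^2}{1-s}+\frac{|y-z|^2}{\theta s}\ge\frac{|z|^2}{1-(1-\theta)s}\ge n+(1-\theta)ns .$$
Since $q\theta>1$, there is $c=c(q)\in(0,\frac14)$ such that
$$\begin{aligned}\frac{|y|^2}{4q(1-s)}+\frac{|y-z|^2}{4s}&\ge\frac n{4q}+2cns+3c\frac{|y-z|^2}s\\&\ge\frac n{4q}+cns+c\big||y|^2-n\big|+c\frac{|y-z|^2}s-2c .\end{aligned}$$
The second line uses (13). Therefore
$$\rho_s(y)^{1/q}P_s\mu(y)\lesssim\sum_ne^{-c||y|^2-n|}\;e^{-n/(4q)-cns}\,P_{s/(4c)}\mu_n(y).$$

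The sum $\sum_ne^{-pc||y|^2-n|}$ is bounded uniformly in $y$. Apply Hölder's inequality in $n$ and integrate in $y$. Since $\|P_s\mu_n\|_q$ is nonincreasing in $s$, we get
$$E_s(\mu)\lesssim\sum_ne^{-n/4}e^{-cs/\tau_n}\|P_s\mu_n\|_q^q\qquad(s\le\tfrac12).$$
By the same monotonicity,
$$\int_0^\infty e^{-cs/\tau_n}\|P_s\mu_n\|_q^q\,ds\le\sum_{j\ge0}e^{-cj}\,I_{\tau_n}(\mu_n)\lesssim I_{\tau_n}(\mu_n).$$
Finally, $E(\mu)\le2\int_0^{1/2}E_s(\mu)\,ds$ by (5). ∎

The elements of $M(F)$ are exactly the finite sums $\mu=\sum_n\mu_n$ with $\mu_n\in M(F_n)$. For such a sum, $m(\mu)\approx\sum_ne^{-n/4}\mu_n(F_n)$. The $\mu_n$ can be chosen independently. So Lemma 3 bounds $\Gamma(F)$ above and below by expressions
$$\sum_ne^{-n/4}\sup_{\mu_n\in M(F_n)}\big(a\mu_n(F_n)-bI_{\tau_n}(\mu_n)\big),$$
each with constants $a,b>0$ depending only on $N$ and $q$. By (11) and (10), $\Gamma(F)\approx V_F(0,1)$. Theorem B now follows from Theorem A. ∎

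## 5. Proof of Theorem C

By (10), we must compare the time scales $\tau_n$ and $1/\tau_n$. Put
$$L_n=1+\int_1^{(n+1)^2}\sigma^{-(q-1)/2}\,d\sigma,\qquad\text{so that}\qquad L_n^\alpha\approx\Lambda_n .$$

**Lemma 4.** *Let $\tau=\tau_n$. For every compact $K\subset A_n$,*
$$\operatorname{cap}_{1/\tau}(K)\le\operatorname{cap}_\tau(K)\lesssim\Lambda_n\operatorname{cap}_{1/\tau}(K). \tag{14}$$
*For the whole shell,*
$$\Lambda_n\operatorname{cap}_{1/\tau}(A_n)\lesssim\tau^{-\alpha}|A_n|\le\operatorname{cap}_\tau(A_n). \tag{15}$$

*Proof of (14).* The first inequality holds because $I_\tau\le I_{1/\tau}$. For the second, let $\mu\in M(A_n)$. By (13) with $s=\tau$,
$$P_\tau\mu\lesssim\omega\,P_{2\tau}\mu,\qquad\text{where }\omega(y)=e^{-||y|^2-n|/16}.$$
A sphere meets a ball of radius $r$ in a set of area $\lesssim r^{N-1}$. So the integral of $h_s$ over any sphere is $\lesssim s^{-1/2}$. Polar coordinates give
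$$P_s\omega\lesssim s^{-1/2}\int_0^\infty e^{-|r^2-n|/16}\,dr\lesssim\sqrt{\tau/s},$$
where for $n\ge1$ we used $|r^2-n|\ge\sqrt n\,|r-\sqrt n|$.

By Hölder's inequality and $\omega\le1$, we have $(P_s(\omega w))^q\le(P_s\omega)^{q-1}P_s(w^q)$ for $w\ge0$. Thus
$$\|P_{s+\tau}\mu\|_q^q\lesssim(\tau/s)^{(q-1)/2}\|P_{2\tau}\mu\|_q^q\le(\tau/s)^{(q-1)/2}\,\tau^{-1}I_\tau(\mu).$$
Integrate over $\tau<s<1/\tau$ and add $I_{2\tau}\le2I_\tau$. This gives $I_{1/\tau}(\mu)\lesssim L_nI_\tau(\mu)$, which proves (14).

*Proof of (15).* Lebesgue measure on $A_n$ has $I_\tau\le\tau|A_n|$. This gives the second inequality.

For the first, let $\mu\in M(A_n)$ have mass one, and let $\tau\le s\le1/\tau$. The $\sqrt s$-neighbourhood of $A_n$ carries a fixed fraction of the mass of $P_s\mu$. Since $|A_n|\approx(n+1)^{N/2-1}$, its volume is
$$\lesssim(n+1)^{(N-1)/2}\sqrt s\approx|A_n|\sqrt{s/\tau}.$$
By Hölder's inequality, $\|P_s\mu\|_q^q\gtrsim|A_n|^{1-q}(s/\tau)^{-(q-1)/2}$. Integrating, and using monotonicity for $s<\tau$, we get $I_{1/\tau}(\mu)\gtrsim\tau L_n|A_n|^{1-q}$. This proves (15). ∎

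Theorem B, (10) and (14) give $W_F\lesssim\overline u_F\lesssim W_F^*$.

Now take $F=A_n$. Only the terms with index $j\in\{n-1,n,n+1\}$ can be nonzero, so $\overline u_F(0,1)\lesssim\Lambda_nW_F(0,1)$. Since $F_j\subset A_j$, (15) gives the reverse inequality:
$$\Lambda_nW_F(0,1)\lesssim e^{-n/4}\tau_n^{-\alpha}|A_n|\lesssim V_F(0,1)\approx\overline u_F(0,1).$$
Here $\overline u_F(0,1)>0$, and $\Lambda_n$ is bounded exactly when $q>3$. Theorem C follows. ∎

**Where the argument for (2) fails.** The capacities $C_{2/q,p}(\sqrt n\,F_n)$, essentially those in $V_F$, do appear at an intermediate stage of [MV3] (§2.3 of the 2007 version). They are then converted into those of $W_F$ by a scaling relation that amounts to $\operatorname{cap}_{\tau_n}(F_n)\approx\operatorname{cap}_{1/\tau_n}(F_n)$. Bessel capacity is not homogeneous under large dilations, and (15) shows that this relation fails for $q\le3$.

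**A direct counterexample.** Take $N=q=2$, so that $q=q_c$. Let $F=\{z_1\ge R\}$ with $R\ge1$. Each set $F_n/\sqrt{n+1}$ lies in the closed unit ball, and is empty if $n+1<R^2$. Hence
$$W_F(0,1)\lesssim e^{-R^2/4}.$$

Let $u\in\mathcal U_F$ be the bounded solution with data $\lambda\mathbf 1_F$. We have $P_1\mathbf 1_F(0)\ge c_0R^{-1}e^{-R^2/4}$ for an absolute constant $c_0>0$. The quantity $P_{1-s}[(P_s\mathbf 1_F)^2](0)$ is the probability that two centred, jointly Gaussian variables, with variance $2$ and covariance $2(1-s)$, both exceed $R$. In that event their average, which has variance $2-s$, also exceeds $R$. So this probability is at most $R^{-1}e^{-R^2/4}e^{-sR^2/8}$. Duhamel's formula gives
$$u(0,1)\ge\big(c_0\lambda R^{-1}-8\lambda^2R^{-3}\big)e^{-R^2/4}.$$
Taking $\lambda=c_0R^2/16$ yields $\overline u_F(0,1)\gtrsim Re^{-R^2/4}$. For large $R$, this contradicts the upper bound in (2).
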